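\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Ker}{{\rm Ker\,}}

\begin{document}

\title{Frobenius groups of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel and the complement of a finite Frobenius group have coprime orders. Shunkov asked whether an infinite Frobenius group can be a $p$-group (Kourovka Notebook, Problem 6.55). We show that it can, for every sufficiently large prime $p$. In fact every non-trivial group of exponent $p$ is the complement of a Frobenius group of exponent $p$, and the kernel can be chosen to contain any given group of exponent $p$. For these primes, we also prove that the least number of conjugacy classes in a Frobenius $p$-group is $2p-1$.
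\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ is \emph{malnormal} if $H\cap gHg^{-1}=\{1\}$ for all $g\in G\setminus H$. A semidirect product $G=F\rtimes H$ of two non-trivial groups is a \emph{Frobenius group} with \emph{kernel} $F$ and \emph{complement} $H$ if $H$ is malnormal in $G$ and
$$
F\setminus\{1\}=G\setminus\bigcup_{g\in G}gHg^{-1}.
$$
By the theorem of Frobenius, every proper non-trivial malnormal subgroup of a finite group is such a complement. The structure of finite Frobenius groups is very restricted. The order of $H$ divides $|F|-1$, all abelian subgroups of $H$ are cyclic, and $F$ is nilpotent by Thompson's theorem \cite{Th}.

Much less survives for infinite groups. Bludov \cite{Bl} showed that every group embeds in a Frobenius kernel and that every non-trivial right orderable group is a Frobenius complement. These examples contain elements of infinite order, so they do not say whether the coprimality of kernel and complement persists in periodic groups. The sharpest form of this question was posed by Shunkov \cite[Problem 6.55]{Kou}: \textit{Do there exist Frobenius $p$-groups?} No such group can be locally finite (see Lemma \ref{inf}).

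The closest earlier constructions come from work on the Burnside problem. For a large prime $p$, Ivanov found infinite groups of exponent $p$ with exactly $p$ conjugacy classes \cite[Theorem 41.2]{Ol}. Later, extending a result of Mikhajlovskii, he proved an embedding theorem for HNN-extensions in the class of groups of large odd exponent, and deduced that every group of exponent $p$ embeds in one with $p$ conjugacy classes \cite{Iv}. Such groups are simple, so they have no kernel. On the other hand, the factors of a free product in the variety of groups of exponent $p$ are malnormal retracts \cite[Lemma 34.10]{Ol}, but their conjugates do not cover the elements outside the kernel of the retraction.

We answer Shunkov's question affirmatively. The complement turns out to be subject to no restriction other than its exponent.

\begin{thm}[Theorem \ref{main}]\label{intro1}
There is a constant $p_0$ such that the following holds for every prime $p\ge p_0$. Let $H$ and $K$ be non-trivial groups of exponent $p$. Then there exists a Frobenius group $G=F\rtimes H$ of exponent $p$ with complement $H$ such that $K\le F$. Moreover, $K$ is malnormal in $G$ and every element of $G$ is conjugate to an element of $H$ or $K$. If $H$ and $K$ are countable, then so is $G$.
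\end{thm}

For example, an infinite elementary abelian $p$-group is the complement of a periodic Frobenius group, and so is the free Burnside group of exponent $p$ and any rank. The last properties in Theorem \ref{intro1} determine the conjugacy classes of $G$, which leads to a sharp bound.

\begin{thm}[Theorem \ref{classes}]\label{intro2}
Every Frobenius $p$-group has at least $2p-1$ conjugacy classes. For every prime $p\ge p_0$, there is a countable Frobenius group of exponent $p$ with exactly $2p-1$ conjugacy classes.
\end{thm}

Some restriction on $p$ is necessary, as there are no Frobenius $p$-groups for $p=2,3$ (Corollary \ref{small}). We do not compute $p_0$, and the primes $5\le p<p_0$ remain open. We also make no claim of finite generation.

The group $G$ is the union of a chain of groups of exponent $p$. Each of them is the largest quotient of exponent $p$ of an HNN-extension of its predecessor. Creating conjugacies by stable letters goes back to Higman, Neumann, and Neumann \cite{HNN}. Alternating this with periodic quotients is the method of \cite{Iv} and of Amelio, Andr\'e, and Tent \cite{AAT}. We keep certain conjugacy classes apart by means of malnormal subgroups, and carry a homomorphism along by sending all stable letters to $1$; both devices occur in the work of Hull and Osin \cite[Sections 6 and 7]{HO}. An embedding theorem alone does not suffice here, since we have to control centralizers and to know that all new cyclic subgroups are malnormal. We obtain this control from Coulon's geometric construction of periodic quotients \cite{C1,CG}, which builds on the approach of Delzant and Gromov \cite{DG}.

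Section 2 contains the background and the exact form of Coulon's theorem that we use. In Section 3 we describe conjugacy of torsion elements in periodic quotients of groups acting on trees. Theorem \ref{intro1} is proved in Section 4 and Theorem \ref{intro2} in Section 5.

\section{Preliminaries}

\paragraph{\bf Notation.}
A group has \emph{exponent} $n$ if it satisfies the law $x^n=1$. We write $G^n$ for the subgroup generated by all $n$th powers in $G$. The stabilizer of a point $v$ under an action of $G$ is denoted by $G_v$. A bar denotes the image of an element, a point, or a subset in a quotient.

\begin{defn}
An indexed family $\M=\{M_i\}$ of subgroups of $G$ is \emph{malnormal} if $M_i\cap gM_jg^{-1}\ne\{1\}$ implies $i=j$ and $g\in M_i$. We call $\M$ a \emph{torsion cover of exponent $n$} if it is malnormal, its members have exponent $n$, and every element of finite order in $G$ is conjugate to an element of some member.
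\end{defn}

If $G$ has a torsion cover of exponent $n$, then the centralizer of any non-trivial element of finite order is contained in a conjugate of a member of the cover. In particular, this centralizer has exponent $n$.

\medskip
\paragraph{\bf Hyperbolic spaces.}
Let $\delta>0$. A length space $(X,d)$ is \emph{$\delta$-hyperbolic} if for all $x,y,z,t\in X$,
\begin{equation}\label{four}
d(x,y)+d(z,t)\le\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}+2\delta .
\end{equation}
A path from $x$ to $x'$ is \emph{short} if its length is at most $d(x,x')+\delta$. The following facts are standard. We include the proof in order to fix the constants.

\begin{lem}\label{hyp}
Let $X$ be a $\delta$-hyperbolic length space.
\begin{enumerate}
\item[(a)] For every finite group $E$ acting isometrically on $X$, there is a point that is moved by at most $8\delta$ by all elements of $E$.
\item[(b)] If an isometry $g$ moves $x$ and $x'$ by at most $D$, then it moves every point of a short path from $x$ to $x'$ by at most $D+3\delta$.
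\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix an orbit $O$ of $E$. Put $r(x)=\max_{o\in O}d(x,o)$ and $r=\inf_x r(x)$, and choose $x$ with $r(x)\le r+\delta$. Given $e\in E$, set $\ell=d(x,ex)$ and take a point $m$ within $\ell/2+\delta$ of both $x$ and $ex$. Since $r(ex)=r(x)$, inequality (\ref{four}) gives $d(m,o)+\ell\le \ell/2+r+4\delta$ for all $o\in O$. As $r(m)\ge r$, we get $\ell\le 8\delta$.

(b) Let $y$ lie on the path. We have $d(gy,x)\le d(y,x)+D$ and $d(gy,x')\le d(y,x')+D$. Hence (\ref{four}) gives
$$
d(y,gy)+d(x,x')\le d(x,y)+d(y,x')+D+2\delta\le d(x,x')+D+3\delta .\qedhere
$$
\end{proof}

\paragraph{\bf Periodic quotients.}
The next definition records the properties that we need of one step in Coulon's construction. The quotient of a space $X$ by a group of isometries $N$ carries the metric $d(\bar x,\bar y)=\inf_{k\in N}d(kx,y)$.

\begin{defn}\label{cone}
An epimorphism $G\to\bar G=G/N$ is a \emph{cone quotient of exponent $n$} if there are constants $\delta>0$ and $\rho\ge 10^4\delta$, an isometric action of $G$ on a length space $X$, and a $G$-invariant (possibly empty) set $V\subseteq X$ of \emph{apices} with the following properties.
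\begin{enumerate}
\item[(Q$_1$)] Both $X$ and $\bar X=X/N$ are $\delta$-hyperbolic length spaces.
\item[(Q$_2$)] Distinct points of $V$ are at distance at least $2\rho$.
\item[(Q$_3$)] For every $v\in V$, the group $G_v$ is virtually infinite cyclic. If $G_v$ is infinite cyclic, then $\bar G_{\bar v}$ is cyclic of order $n$.
\item[(Q$_4$)] If $d(x,V)\ge\rho/2$, then the projection $X\to\bar X$ maps the open ball $B(x,\rho/100)$ isometrically onto $B(\bar x,\rho/100)$, and $d(kx,x)\ge\rho/100$ for all $k\in N\setminus\{1\}$.
\end{enumerate}
\end{defn}

All trees below are simplicial, and all actions on trees are without inversions. An action on a tree is \emph{non-elementary} if there are two hyperbolic elements whose axes have no common end. It is \emph{$2$-acylindrical} if no non-trivial element fixes a segment with three edges pointwise.

\begin{thm}[Coulon \cite{C1}; Coulon--Gruber \cite{CG}]\label{tower}
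There is a constant $n_0$ with the following property. Let $n\ge n_0$ be odd. Suppose that a group $\Gamma$ has a non-elementary $2$-acylindrical action on a tree whose vertex stabilizers have exponent $n$. Then $\Gamma/\Gamma^n$ is the direct limit of a sequence
$$
\Gamma=\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots
$$
of cone quotients of exponent $n$.
\end{thm}

\begin{rem}
We explain how to read this statement from the literature. The sequence is the one constructed in \cite[Section 6]{C1}. That the critical exponent depends only on the constants of the action, and that the limit is $\Gamma/\Gamma^n$ when elliptic subgroups have exponent $n$, is shown in \cite[Section 4]{CG}.

The hypotheses of these results hold with constants independent of $\Gamma$. Indeed, $\Gamma$ has no involutions, and hyperbolic elements have translation length at least $1$. An element that moves two points at distance at least $6$ by less than $1/2$ fixes a segment with three edges, so it is trivial. A finite subgroup normalized by a hyperbolic element fixes the axis of that element, so it is trivial too.

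At the $k$th step, $\Gamma_k$ acts on a hyperbolic space, and one kills $h^n$ for all primitive loxodromic elements $h$ of small translation length. The space $X$ of Definition \ref{cone} is obtained by rescaling and attaching cones of radius $\rho$ along the cylinders of these elements, and $V$ is the set of cone points. The stabilizer of a cone point is the maximal elementary subgroup $E$ containing the corresponding $h$, and its stabilizer in the quotient is $E/\langle h^n\rangle$. This gives (Q$_3$). The other conditions are parts of the small cancellation theorem \cite[Section 5]{C1} (see also \cite[Theorem 4.8]{C2}), where they appear with stronger constants.
\end{rem}

\section{Conjugacy and torsion in periodic quotients}

Until the end of the proof of Proposition \ref{step}, we fix an odd integer $n$, a group $G$ with a torsion cover $\M$ of exponent $n$, and a cone quotient $G\to\bar G=G/N$ of exponent $n$. We use the notation of Definition \ref{cone}. Lifting arguments of the kind given below are known \cite{C1,C2,AAT}. We prove the version that we need directly from (Q$_1$)--(Q$_4$).

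\begin{lem}\label{cyc}
For every $v\in V$, the group $G_v$ is infinite cyclic. Hence $\bar G_{\bar v}$ is cyclic of order $n$.
\end{lem}

\begin{proof}
By (Q$_3$), $G_v$ has a finite normal subgroup $E$ with quotient either infinite cyclic or infinite dihedral. The second case is impossible, since all elements of finite order in $G$ have odd order. A finite index subgroup of $G_v$ centralizes $E$, so $E$ commutes with an element of infinite order. Since $G$ has a torsion cover, $E=\{1\}$.
\end{proof}

We call a point of $X$ (respectively, $\bar X$) \emph{remote} if its distance to $V$ (respectively, $\bar V$) is at least $\rho/2$. As $V$ is $N$-invariant, $x$ is remote if and only if $\bar x$ is. Distinct points of $\bar V$ are at distance at least $2\rho$ by (Q$_2$). If $d(x,v)<\rho/2$ and $d(gx,x)\le\rho$, then $d(gv,v)<2\rho$. Thus the following holds both for $G$ acting on $X$ and for $\bar G$ acting on $\bar X$:
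\begin{equation}\label{obs}
\text{an element moving a non-remote point by at most $\rho$ fixes an apex.}
\end{equation}
Together with Lemma \ref{cyc}, this shows that a point of $X$ is remote whenever some non-trivial element of finite order moves it by at most $\rho$. Note also that $\rho/100\ge 100\delta$.

\begin{lem}\label{chain}
Let $a\in G$ be a non-trivial element of finite order. Suppose that $\bar y\in\bar X$ satisfies $d(\bar a\bar y,\bar y)\le 8\delta$. Then $\bar y$ has a preimage $y\in X$ with $d(ay,y)\le 11\delta$. In particular, $\bar y$ is remote.
\end{lem}

\begin{proof}
By Lemma \ref{hyp}(a), there is $x_0\in X$ with $d(ax_0,x_0)\le8\delta$. Then $\bar a$ moves $\bar x_0$ by at most $8\delta$. On a short path from $\bar x_0$ to $\bar y$, choose points $\bar x_0,\bar x_1,\ldots,\bar x_m=\bar y$ with $d(\bar x_i,\bar x_{i+1})\le\delta$. By Lemma \ref{hyp}(b), $\bar a$ moves each of them by at most $11\delta$.

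Suppose that $\bar x_i$ has a preimage $x_i$ with $d(ax_i,x_i)\le 11\delta$. Then $x_i$ is remote. By (Q$_4$), $\bar x_{i+1}$ has a preimage $x_{i+1}$ with $d(x_i,x_{i+1})\le\delta$. We have $d(ax_{i+1},x_i)\le 12\delta$, so both $x_{i+1}$ and $ax_{i+1}$ lie in $B(x_i,\rho/100)$. Applying (Q$_4$) again, we obtain
$$
d(ax_{i+1},x_{i+1})=d(\bar a\bar x_{i+1},\bar x_{i+1})\le 11\delta .
$$
By induction, we can take $y=x_m$.
\end{proof}

\begin{cor}\label{lift}
Let $a,b\in G$ be non-trivial elements of finite order.
\begin{enumerate}
\item[(a)] The element $\bar a$ is non-trivial and fixes no point of $\bar V$.
\item[(b)] If $\bar g\in\bar G$ and $\bar g\bar b\bar g^{-1}=\bar a$, then $\bar g$ has a preimage $g\in G$ with $gbg^{-1}=a$.
\end{enumerate}
\end{cor}

\begin{proof}
The element $a$ moves some point by at most $8\delta$, and this point is remote. Hence $a\notin N$ by (Q$_4$). By Lemma \ref{chain}, every fixed point of $\bar a$ is remote. This proves (a).

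To prove (b), choose $z\in X$ with $d(bz,z)\le8\delta$. The point $z$ is remote, and $\bar a$ moves $\bar g\bar z$ by at most $8\delta$. Every preimage of $\bar g\bar z$ has the form $gz$, where $g$ is a preimage of $\bar g$. By Lemma \ref{chain}, we can choose $g$ so that $d(agz,gz)\le11\delta$. The element $b^{-1}g^{-1}ag$ belongs to $N$ and moves $z$ by at most $19\delta$. It is therefore trivial by (Q$_4$).
\end{proof}

\begin{lem}\label{fin}
Let $\bar E\le\bar G$ be finite. Suppose that all elements of $\bar E$ move some remote point $\bar z$ by at most $8\delta$. Then $\bar E$ is the isomorphic image of a subgroup of $G$.
\end{lem}

\begin{proof}
Fix a preimage $z$ of $\bar z$. By (Q$_4$), every $u\in\bar E$ has a preimage $\sigma(u)\in G$ that moves $z$ by at most $8\delta$. For $u,w\in\bar E$, the element $\sigma(uw)^{-1}\sigma(u)\sigma(w)$ belongs to $N$ and moves $z$ by at most $24\delta$, so it is trivial. Thus $\sigma$ is a homomorphism, and $\sigma(\bar E)$ is the required subgroup.
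\end{proof}

\begin{prop}\label{step}
The members of $\M$ embed in $\bar G$. Let $W$ be a set of representatives of the $\bar G$-orbits in $\bar V$. Then the subgroups $\bar M$, $M\in\M$, together with the subgroups $\bar G_w$, $w\in W$, form a torsion cover of exponent $n$ in $\bar G$.
\end{prop}

\begin{proof}
The first claim follows from Corollary \ref{lift}(a). All the listed subgroups have exponent $n$.

Let $u\in\bar G$ have finite order. By Lemma \ref{hyp}(a), some point $\bar z$ is moved by at most $8\delta$ by all elements of $\langle u\rangle$. If $\bar z$ is not remote, then $u$ fixes an apex by (\ref{obs}), so $u$ is conjugate into some $\bar G_w$. If $\bar z$ is remote, then $u$ is the image of an element of finite order by Lemma \ref{fin}, so $u$ is conjugate into some $\bar M$.

It remains to check malnormality. Suppose that $\bar g\bar b\bar g^{-1}=\bar a$ for some non-trivial $a\in M$ and $b\in M'$, where $M,M'\in\M$. By Corollary \ref{lift}(b), $gbg^{-1}=a$ for some preimage $g$ of $\bar g$. Hence $M=M'$ and $\bar g\in\bar M$. By Corollary \ref{lift}(a), no conjugate of any $\bar G_w$ meets any $\bar M$ non-trivially.

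Finally, we claim that a non-trivial element $u\in\bar G$ fixes at most one point of $\bar V$. Suppose that it fixes two distinct apices $\bar v$ and $\bar v'$. Then $u$ has finite order by Lemma \ref{cyc}. A short path from $\bar v$ to $\bar v'$ contains a point $\bar z$ with $d(\bar z,\bar v)=\rho$. This point is at distance at least $\rho$ from every apex, so it is remote. By Lemma \ref{hyp}(b), all elements of $\langle u\rangle$ move $\bar z$ by at most $3\delta$. By Lemma \ref{fin}, $u$ is the image of a non-trivial element of finite order. This contradicts Corollary \ref{lift}(a) and proves the claim.

Consequently, if $w,w'\in W$ and $\bar G_w\cap\bar g\bar G_{w'}\bar g^{-1}\ne\{1\}$, then $\bar gw'=w$. Thus $w=w'$ and $\bar g\in\bar G_w$.
\end{proof}

Passing to the limit gives the result that will be used in the next section.

\begin{thm}\label{per}
Let $n$ and $\Gamma$ be as in Theorem \ref{tower}, and let $\M$ be a torsion cover of exponent $n$ in $\Gamma$.
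\begin{enumerate}
\item[(a)] Every periodic subgroup of $\Gamma$ embeds in $\Gamma/\Gamma^n$.
\item[(b)] The group $\Gamma/\Gamma^n$ has a torsion cover consisting of the images of the members of $\M$ and a family of cyclic subgroups of order $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma_0\to\Gamma_1\to\cdots$ be the sequence provided by Theorem \ref{tower}, and put $\M_0=\M$. By Proposition \ref{step} and induction, each $\Gamma_{k+1}$ has a torsion cover $\M_{k+1}$ of exponent $n$. It consists of isomorphic images of the members of $\M_k$ and some cyclic subgroups of order $n$. By Corollary \ref{lift}(a), no non-trivial element of finite order is killed at any step. This proves (a).

Identify each member of $\M_k$ with its images in the later groups and in the limit, and let $\M_\infty=\bigcup_k\M_k$. Any relation $gbg^{-1}=a$ in $\Gamma/\Gamma^n$, where $a$ and $b$ are non-trivial elements of members of $\M_\infty$, already holds in some $\Gamma_k$ for which both members belong to $\M_k$. Hence $\M_\infty$ is malnormal. Similarly, for every $g\in\Gamma$, the relation $g^n=1$ holds in some $\Gamma_k$. The image of $g$ in $\Gamma_k$ is then conjugate into a member of $\M_k$. This proves (b).
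\end{proof}

\section{Constructing Frobenius groups with specified complement}

Let $p_0=\max\{n_0,3\}$, where $n_0$ is the constant from Theorem \ref{tower}. In this section $p\ge p_0$ is a prime, and $H$ and $K$ are non-trivial groups of exponent $p$.

We first describe the plan. Suppose that $Q$ has exponent $p$ and retracts onto its subgroup $H$. An element $b$ with non-trivial image in $H$ has the same order as that image; this is where we use that $p$ is prime. So we can make $b$ conjugate to its image by adding a stable letter, without destroying the retraction. Two things could go wrong.
\begin{enumerate}
\item[1)] If $b$ has a large centralizer, or if two of the elements being treated generate conjugate subgroups, then the HNN-extension enlarges centralizers of elements of $H$.
\item[2)] The critical exponent in Theorem \ref{tower} has to serve infinitely many extensions, so the acylindricity constant must not grow.
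\end{enumerate}
We avoid both problems by carrying a torsion cover through the induction. Each extra member of the cover is used for exactly one stable letter.

\begin{defn}\label{adm}
A pair $(Q,\pi)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A$_1$)] $Q$ is a group of exponent $p$ containing $H$ and $K$.
\item[(A$_2$)] $\pi\colon Q\to H$ is a homomorphism that is the identity on $H$ and trivial on $K$.
\item[(A$_3$)] $Q$ has a torsion cover $\{H,K\}\cup\{B_i\}_{i\in I}$, where every $B_i$ has order $p$.
\end{enumerate}
\end{defn}

\begin{lem}\label{ext}
Every admissible pair $(Q,\pi)$ extends to an admissible pair $(Q',\pi')$ such that $Q\le Q'$, $\pi'|_Q=\pi$, and every element of $Q$ is conjugate in $Q'$ to an element of $H$ or $K$. If $Q$ is countable, then so is $Q'$.
\end{lem}

\begin{proof}
{\bf Step 1.} Fix $k\in K\setminus\{1\}$ and a generator $b_i$ of each $B_i$. Put
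$$
c_i=\begin{cases}\pi(b_i)&\text{if }\pi(b_i)\ne1,\\ k&\text{if }\pi(b_i)=1.\end{cases}
$$
Both $b_i$ and $c_i$ have order $p$, and $\pi(c_i)=\pi(b_i)$. Thus we can form the multiple HNN-extension
$$
\Gamma=\langle\, Q,\ s,\ t_i\ (i\in I)\mid t_i^{-1}b_it_i=c_i\ (i\in I)\,\rangle ,
$$
and $\pi$ extends to a homomorphism $\Gamma\to H$ sending $s$ and all $t_i$ to $1$. The letter $s$ occurs in no relation.

Let $T$ be the Bass--Serre tree of this extension \cite{Se}. Its vertices are the cosets $gQ$, and we write $o$ for the vertex $Q$. For each $i\in I$ and each coset $gB_i$, there is an edge directed from $gQ$ to $gt_iQ$, with stabilizer $gB_ig^{-1}$. The remaining edges correspond to $s$ and have trivial stabilizers. For $q\in Q\setminus\{1\}$, the axes of $s$ and $qsq^{-1}$ meet only in $o$. Hence the action is non-elementary.

\smallskip
{\bf Step 2.} We describe the fixed point sets of non-trivial elements. Disregarding the edges with trivial stabilizers, the edges leaving $o$ correspond bijectively to the pairs $(i,qB_i)$ with $q\in Q$, and they have stabilizers $qB_iq^{-1}$. The edges entering $o$ have stabilizers of the form $q\langle c_i\rangle q^{-1}$, which lie in $Q$-conjugates of $H$ or $K$. By (A$_3$), exactly one of the following holds for each $a\in Q\setminus\{1\}$.
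\begin{enumerate}
\item[(i)] The element $a$ is conjugate in $Q$ into some $B_i$. Then $a$ fixes exactly one edge at $o$, and this edge leaves $o$.
\item[(ii)] The element $a$ is conjugate in $Q$ into $H$ or $K$. Then every edge at $o$ fixed by $a$ enters $o$.
\end{enumerate}

Now let $a\in\Gamma\setminus\{1\}$ fix a vertex, and let $T^a$ be its fixed subtree. Translating the above dichotomy, we see that each vertex of $T^a$ is either a leaf of $T^a$ with an outgoing edge, or a \emph{sink}, that is, a vertex with no outgoing edge in $T^a$. The terminal vertex of any edge of $T^a$ is a sink, and its initial vertex is a leaf. Since $T^a$ is connected, it has exactly one sink, and all its other vertices are leaves adjacent to that sink.

In particular, $T^a$ has diameter at most $2$. Thus the action of $\Gamma$ on $T$ is $2$-acylindrical. Observe also that the sink of $T^a$ is $o$ whenever $a\in(H\cup K)\setminus\{1\}$.

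\smallskip
{\bf Step 3.} We show that $\{H,K\}$ is a torsion cover of $\Gamma$. Suppose that $gbg^{-1}=a$, where $a,b\in(H\cup K)\setminus\{1\}$ and $g\in\Gamma$. Then $g$ maps the sink of $T^b$ to the sink of $T^a$. Hence $go=o$, that is, $g\in Q$. Malnormality of $\{H,K\}$ in $\Gamma$ now follows from its malnormality in $Q$.

An element of finite order in $\Gamma$ fixes a vertex of $T$, so it is conjugate into $Q$. By (A$_3$), it is conjugate into $H$, $K$, or some $B_i$. Finally, $t_i^{-1}B_it_i$ is contained in $H$ or $K$.

\smallskip
{\bf Step 4.} Let $Q'=\Gamma/\Gamma^p$. The vertex stabilizers of $T$ are conjugates of $Q$, so Theorem \ref{per} applies. It shows that $Q$ embeds in $Q'$ and that $Q'$ satisfies (A$_3$). Since $H$ has exponent $p$, the homomorphism $\Gamma\to H$ from Step 1 induces $\pi'\colon Q'\to H$. Thus $(Q',\pi')$ is admissible. By Step 3, every element of $Q$ is conjugate into $H$ or $K$ already in $\Gamma$. If $Q$ is countable, then so are $I$, $\Gamma$, and $Q'$.
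\end{proof}

\begin{thm}\label{main}
Let $p\ge p_0$ be a prime and let $H,K$ be non-trivial groups of exponent $p$. There exists a group $G=F\rtimes H$ of exponent $p$ with $K\le F$ such that the following hold.
\begin{enumerate}
\item[(a)] The family $\{H,K\}$ is malnormal in $G$.
\item[(b)] Every element of $G$ is conjugate to an element of $H$ or $K$.
\item[(c)] $G$ is a Frobenius group with kernel $F$ and complement $H$.
\end{enumerate}
If $H$ and $K$ are countable, then so is $G$.
\end{thm}

\begin{proof}
The free product $H\ast K$ acts on its Bass--Serre tree with trivial edge stabilizers. The action is non-elementary, since $|H|,|K|\ge 3$. The family $\{H,K\}$ is a torsion cover of $H\ast K$. Let $Q_1=(H\ast K)/(H\ast K)^p$, and let $\pi_1\colon Q_1\to H$ be induced by the retraction that kills $K$. By Theorem \ref{per}, the pair $(Q_1,\pi_1)$ is admissible.

Applying Lemma \ref{ext} repeatedly, we obtain admissible pairs $(Q_j,\pi_j)$ such that $Q_1\le Q_2\le\cdots$, each $\pi_{j+1}$ extends $\pi_j$, and every element of $Q_j$ is conjugate in $Q_{j+1}$ into $H$ or $K$. Put $G=\bigcup_jQ_j$. Let $\pi\colon G\to H$ be the common extension of the maps $\pi_j$, and let $F=\Ker\pi$. Then $G=F\rtimes H$ has exponent $p$ and $K\le F$. The group $G$ is countable if $H$ and $K$ are. Property (a) holds in $G$ because it holds in every $Q_j$, and (b) holds by construction.

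By (a), $H$ is malnormal. Since $F$ is normal and $F\cap H=\{1\}$, no non-trivial element of $F$ is conjugate into $H$. Conversely, an element that is not conjugate into $H$ is non-trivial and conjugate into $K$ by (b), so it lies in $F\setminus\{1\}$. This proves (c).
\end{proof}

\section{Conjugacy classes and small primes}

\begin{thm}\label{classes}
Every Frobenius $p$-group has at least $2p-1$ conjugacy classes. For every prime $p\ge p_0$, there is a countable Frobenius group of exponent $p$ with exactly $2p-1$ conjugacy classes.
\end{thm}

\begin{proof}
Let $a$ be an element of order $p$ in a $p$-group. An element normalizing $\langle a\rangle$ induces an automorphism of $\langle a\rangle$ whose order both divides $p-1$ and is a power of $p$. This automorphism is therefore trivial, so $a,a^2,\ldots,a^{p-1}$ are pairwise non-conjugate. In a Frobenius $p$-group, we apply this to one element of the kernel and one element of the complement. The kernel is normal and meets the complement trivially, so we get $2(p-1)$ distinct non-trivial classes.

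For the second claim, take $H\cong K\cong\Z/p\Z$ in Theorem \ref{main}. By part (b) of that theorem, every conjugacy class meets the set $H\cup K$, which has $2p-1$ elements.
\end{proof}

We finish with the elementary observations quoted in the introduction.

\begin{lem}\label{inf}
Let $G=F\rtimes H$ be a Frobenius $p$-group, $a\in H\setminus\{1\}$, and $f\in F\setminus\{1\}$. Then the subgroup $L=\langle a,faf^{-1}\rangle$ is infinite.
\end{lem}

\begin{proof}
By malnormality of $H$, no non-trivial element of $F$ commutes with $a$. In particular, $a^{-1}faf^{-1}$ is a non-trivial element of $L\cap F$. If $L$ were a finite $p$-group, its non-trivial normal subgroup $L\cap F$ would meet the center of $L$ non-trivially. This would give a non-trivial element of $F$ commuting with $a$.
\end{proof}

\begin{cor}\label{small}
There are no Frobenius $p$-groups for $p=2$ or $p=3$.
\end{cor}

\begin{proof}
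Suppose that $G=F\rtimes H$ is such a group. Choose $a\in H$ of order $p$ and $f\in F\setminus\{1\}$, and put $b=faf^{-1}$. If $p=2$, then $\langle a,b\rangle$ is a periodic group generated by two involutions, so it is finite.

Let $p=3$. Every element outside $F$ is conjugate into $H$, so it has the same order as its image in $G/F$. Hence $(ab)^3=1$, and $\langle a,b\rangle$ is a periodic quotient of the Euclidean triangle group $\langle x,y\mid x^3=y^3=(xy)^3=1\rangle$. This triangle group is finitely generated and virtually abelian, so $\langle a,b\rangle$ is again finite. In both cases we contradict Lemma \ref{inf}.
\end{proof}

\end{document}
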